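# The Critical Window of Best-of-Two and Best-of-Three on Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shimizu and Shiraga showed that the Best-of-two and the Best-of-three on the stochastic block model $G(2n,p,q)$ pass from exponentially slow to fast consensus when the constant $r=q/p$ crosses a threshold $r^*$. Their theorems exclude $r=r^*$ and all sequences $r\to r^*$.

We determine the worst-case expected consensus time in this remaining regime, for every $p=\omega(\log n/n)$. First, the transition is centered at a point $r_c$ that lies below $r^*$ on sparse graphs, by about $1/(14np)$ for the Best-of-three. Its window has width $\max\{n^{-1/2},(n^2p)^{-1/3}\}$. We find the asymptotics of the consensus time above the window, and of its logarithm below. Second, inside the window the consensus time has order $\sqrt n$ if $p=\Omega(n^{-1/2})$. For smaller $p$, the difference between the edge counts of the two communities decides whether consensus is fast or slow, and we compute the limiting probability of each outcome.

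## 1 Introduction

In a voting process, each vertex of a graph holds one of two opinions and revises it in synchronous rounds. In the *Best-of-three*, a vertex samples three neighbors with replacement and takes their majority opinion. In the *Best-of-two*, it samples two neighbors and takes the majority of their opinions and its own. The *consensus time* $T_{\rm cons}$ is the first round in which all vertices agree.

### 1.1 Previous work

Doerr et al. [8] proved that the Best-of-two reaches consensus on the complete graph in $O(\log n)$ rounds. Cooper, Elsässer and Radzik [5] treated regular expanders with an initial bias. Shimizu and Shiraga [17] removed the bias on very good expanders, including $G(n,p)$ with $p=\Omega(n^{-1/2})$.

The closest work is [16], which studies the following graph.

**Definition 1.1 (Stochastic block model).** The graph $G(2n,p,q)$ has vertex set $V=V_1\cup V_2$, where the two communities are disjoint and have size $n$. Pairs are joined independently, with probability $p$ inside a community and $q$ across.

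Let $p=\omega(\log n/n)$ and let $r=q/p$ be constant. Put $r^*=1/7$ for the Best-of-three and $r^*=\sqrt5-2$ for the Best-of-two. The main theorems of [16] are as follows.

- If $r>r^*$, a bias of $\Omega(n)$ leads to consensus in $O(\log\log n+\log n/\log(np))$ rounds. If $p$ is also constant, $O(\log n)$ rounds suffice from every configuration.
- If $r<r^*$, some configuration needs $e^{\Omega(n)}$ rounds.

To our knowledge, the case $r\to r^*$ has not been treated for any $p$.

### 1.2 Our results

Throughout, $p=\omega(\log n/n)$ and $r\to r^*$. Let $T_{\max}$ be the maximum of $\mathbf E\,T_{\rm cons}$ over initial configurations. The expectation is over the process only, so $T_{\max}$ is a function of the graph. We write $X\sim Y$ if $X/Y\to1$ in probability, and use the following constants.

| | $\kappa$ | $k_1$ | $k_2$ | $k_3$ | $\nu$ |
|---|---|---|---|---|---|
| Best-of-three | $\frac1{14}$ | $\frac{49}6$ | $\frac{11}{54}$ | $4$ | $\frac7{24\sqrt3}$ |
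| Best-of-two | $\frac{17\sqrt5-25}{50}$ | $\frac{5+2\sqrt5}2$ | $\frac{7\sqrt5-15}4$ | $2+\sqrt5$ | $\frac12\big(\frac{\sqrt5-1}2\big)^{5/2}$ |

**Result I: location and width of the transition.**

**Theorem 1.2.** For each of the two processes there is a deterministic number
$$r_c=r_c(n,p)=r^*-\frac{\kappa}{np}+o\Big(\frac1{np}+\frac1{\sqrt n}\Big)$$
with the following property. Put $\epsilon=r-r_c$ and $w=\max\{n^{-1/2},(n^2p)^{-1/3}\}$.

1. If $\epsilon/w\to+\infty$, then $T_{\max}\sim\dfrac{\log(n\epsilon^2)}{2k_1\epsilon}$.
2. If $\epsilon/w\to-\infty$, then $\log\dfrac{T_{\max}}{\sqrt n}\sim\dfrac{k_1^2}{2k_2k_3}\,n\epsilon^2$.

**Result II: inside the window.** Let $e(V_i)$ count the edges inside $V_i$, and define
$$h_G=\nu\,\frac{e(V_1)-e(V_2)}{n^2p},\qquad \mathcal P(x)=h_G+k_1\epsilon x+k_3x^3 .$$

**Theorem 1.3.** Suppose that $\epsilon=O(w)$.

1. If $p=\Omega(n^{-1/2})$, then $T_{\max}\sim\sup_x\mathbf E_x\tau$, where $\tau$ is the explosion time of the diffusion $dX=\mathcal P(X)\,dt+\sqrt{k_2/n}\,dW$. In particular, $T_{\max}$ has order $\sqrt n$ in probability.
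2. Let $p=o(n^{-1/2})$. On the event that $\mathcal P$ has one real zero $x_0$, and on the event that it has three, we have respectively
$$T_{\max}\sim\frac{\log(nw^2)}{2\mathcal P'(x_0)}\qquad\text{and}\qquad\log\frac{T_{\max}}{\sqrt n}\sim\frac{2n\mathcal H}{k_2}.$$
Here $\mathcal H$ is the smaller of the two integrals of $|\mathcal P|$ between consecutive zeros. If $\epsilon/w\to-\lambda$, the probability of the second event tends to $\Pr[27k_3\nu^2\mathsf Z^2<4k_1^3\lambda^3]$, where $\mathsf Z$ is standard normal.

The last formula shows that the width $w$ is optimal on sparse graphs too. The two theorems also settle the value excluded in [16].

**Corollary 1.4.** Let $r=r^*$. If $p=\Omega(n^{-1/2})$, then $T_{\max}$ has order $\sqrt n$ in probability. If $p=o(n^{-1/2})$, then $T_{\max}\sim\frac{np}{2k_1\kappa}\log\frac1{np^2}$. For the Best-of-three this is $\frac67np\log\frac1{np^2}$.

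### 1.3 Strategy

**Known techniques and the difficulty.** The analysis in [16] compares the two community averages with a planar map. The error per round is $O((np)^{-1/2}+\sqrt{\log n/n})$. In the window, the drift has order only $w^{3/2}$. On sparse graphs, no finite expansion in $1/(np)$ reaches this precision.

**High-level proof sketch.** We freeze the contribution of the community averages to the update rule. The resulting *pinned process* forgets its initial state geometrically fast, together with all derivatives in the frozen parameter. Its stationary law defines an effective drift that contains the graph corrections of all orders. We compute the influence of each edge on this drift and find that the drift is close to $\mathcal P$. A corrector then reduces the original process to one dimension.

Several tools are borrowed. Correctors from a parametrized Poisson equation are standard in stochastic approximation [2]. We use a discrete Faà di Bruno formula (see [9, 11]), a leave-one-out argument as in [1], symmetry breaking in the manner of [8], and the exit-time method of Freidlin and Wentzell [10].

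### 1.4 Related work

A window of width $n^{-1/2}$ with analogous time scales is known for Glauber dynamics of the Curie–Weiss model [7, 13]. Collet and Dai Pra [4] studied how a random field changes critical mean-field dynamics; $h_G$ plays a similar role here. Prodromidis and Sly [15] studied the critical Ising magnetization on sparse random graphs. Mossel [14] found polynomial consensus times for degenerate sampling rules on complete graphs.

**Organization.** Section 2 fixes notation. Sections 3 and 4 state the auxiliary results, and Section 5 derives the theorems from them. Sections 6–9 contain the proofs, and Appendix A lists standard tools.

## 2 The voting processes and the induced dynamical system

We code opinions as $\pm1$ and let $P$ be the transition matrix of the simple random walk. Given $\sigma\in\{\pm1\}^V$, the next configuration $\sigma^+$ has independent coordinates with
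$$\mathbf E\,\sigma_v^+=f((P\sigma)_v)+g((P\sigma)_v)\,\sigma_v .$$
Here $(f,g)=(\frac{3x-x^3}2,0)$ for the Best-of-three, and $(f,g)=(x,\frac{1-x^2}2)$ for the Best-of-two.

The letters $C,c$ denote positive constants that may change, and "a.a.s." means with probability $1-o(1)$. We put $\|h\|_s=(n^{-1}\sum_v|h_v|^s)^{1/s}$ and use the same symbol for operator norms. The unnormalized $\ell^2$ and $\ell^1$ norms are $|h|$ and $|h|_1$.

Let $m(\sigma)\in\mathbb R^2$ be the pair of community averages. We identify a vector in $\mathbb R^2$ with a function that is constant on each community. Put
$$\Pi_r=\frac1{1+r}\begin{pmatrix}1&r\\r&1\end{pmatrix},\qquad Q_r\sigma=P\sigma-\Pi_rm(\sigma),\qquad \Pi=\Pi_{r^*},\qquad Q=Q_{r^*}.$$

For $z\in[-1,1]^2$, write $x=\Pi z$ and $g_i=g(x_i)$. The induced dynamical system at $r^*$ is $H_i(z)=f(x_i)+g_iz_i$. Let $u=\frac{1-r^*}{1+r^*}$, which is $\frac34$ for the Best-of-three and $\frac{\sqrt5-1}2$ for the Best-of-two. In the coordinates $z=(M+S,M-S)$, we have respectively
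$$H_M=\tfrac M2(3-M^2-3u^2S^2),\qquad H_S=\tfrac{uS}2(3-3M^2-u^2S^2),$$
$$H_M=\tfrac M2\big(3-M^2-u(u+2)S^2\big),\qquad H_S=\tfrac S2\big((2u+1)(1-M^2)-u^2S^2\big).$$

The fixed points are $0$, the two consensus points, and $\pm z^*$. Here $z^*=(S^*,-S^*)$, with $S^*=4/(3\sqrt3)$ and $S^*=\sqrt u$ respectively. At $0$ the Jacobian is diagonal with entries above $1.11$. At $z^*$ it is diagonal, with $\partial_MH_M=1$ and $0<\partial_SH_S<0.77$.

On the curve $H_S=S$ through $z^*$, we have exactly $H_M-M=k_3M^3$. If $u$ is replaced by $\frac{1-r}{1+r}$, this expression gains a linear term with coefficient $3/u-4$, respectively $1/u-u-1$. The derivative of that coefficient in $r$ at $r^*$ is $k_1$.

## 3 The pinned process on the stochastic block model

Let $d=np(1+r^*)$. A graph is *good* if its degrees lie in $[d/2,2d]$ and $\|Q\|_2\le\delta_0$, a small absolute constant. By (T1), with probability $1-O(n^{-20})$ all degrees are $(1+o(1))d$ and $\|Q_r\|_2=O(d^{-1/2})$. We call such graphs *typical*. They satisfy $\|Q\|_2=o(1)$, and they remain good if one pair is changed.

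Fix a smooth odd function $\operatorname{cut}:\mathbb R\to[-0.05,0.05]$ that is the identity on $[-0.04,0.04]$. For $z\in\Omega=[-0.9,0.9]^2$, put
$$\hat x=\Pi z+\operatorname{cut}(Q\sigma),\qquad F_z(\sigma)=f(\hat x)+g(\hat x)\sigma ,$$
with operations taken coordinatewise. In the *pinned process*, the next configuration has independent coordinates with means $F_z(\sigma)$. These means are bounded away from $\pm1$. Let $K=K_z$ be its transition operator and $\pi_z$ its stationary law.

We identify a function $\psi$ on a discrete cube with its multilinear extension. Thus $\psi(y)$ is its mean when the coordinates are independent with means $y$, and $K_z\psi=\psi\circ F_z$ on the discrete cube.

Let $\nabla_h=\sum_vh_v\partial_v$. For $\psi=\psi_z$ smooth in $z$, and positive integers $\mathbf l=(l_1,\dots,l_k)$ with $k\ge0$, define
$$[\psi]_{j,\mathbf l}=\sup\big\{|\partial_z^j\nabla_{h_1}\cdots\nabla_{h_k}\psi_z(y)|:\ z\in\Omega,\ \|y\|_\infty\le1,\ \|h_i\|_{20/l_i}\le1\big\}.$$
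We call $l_i$ the *weight* of $h_i$. For $l\le19$, let $\|\psi\|_{(l)}$ be the maximum of these quantities over $j+\sum l_i\le l$. Let $|\psi|_{(l)}$ be the same maximum restricted to $k\ge1$. Let $\operatorname{Lip}\psi=[\psi]_{0,(10)}$, the Lipschitz constant for $\|\cdot\|_2$.

**Theorem 3.1 (Smoothing).** Let $\gamma=0.6$. On a good graph, for large $n$ and $1\le l\le19$,
$$|K^t\psi|_{(l)}\le C\gamma^t|\psi|_{(l)},\qquad \|K^t\psi\|_{(l)}\le C\|\psi\|_{(l)},\qquad \|K^t\psi-\pi_z\psi\|_{(l-1)}\le C\gamma^t|\psi|_{(l)},$$
and $\operatorname{Lip}K\psi\le\gamma\operatorname{Lip}\psi$. On a typical graph, $\operatorname{Lip}(Km_i-g_im_i)=o(1)$.

Define
$$\theta_z=K_zm-f(x)-g(x)m,\qquad\Theta(z)=\pi_z\theta_z,\qquad b(z)=H(z)-z+\Theta(z).$$
On graphs that are not good, set $\Theta=0$.

By Theorem 3.1, $\Theta$ is bounded in $C^{18}$. Since $|\theta|\le C\|Q\|_2$, interpolation (T3) shows that $\Theta=o(1)$ in $C^{10}$ on typical graphs. Near $z^*$, the equation $b_S=0$ therefore defines a curve $S=\hat S(M)$. The *effective drift* is
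$$\beta(M)=b_M(M,\hat S(M)).$$

Fix a small constant $\eta>0$, and put
$$\mu=|\epsilon|+w,\qquad \ell=\sqrt\mu,\qquad \Lambda=n\mu^2\ge1 .$$

**Theorem 3.2 (Effective drift).** There is an $r_c$ of the form stated in Theorem 1.2 such that, uniformly for $|x|\le\eta$,
$$\beta(x)=\mathcal P(x)+o(1)(\ell+|x|)^3,\qquad\beta'(x)=\mathcal P'(x)+o(1)(\ell+|x|)^2,$$
where the terms $o(1)$ tend to zero in probability.

## 4 Reduction to one dimension

Let $z_t=m(\sigma_t)=(M_t+S_t,M_t-S_t)$ for the original process. Let $U=\{z:|M|\le\eta,\ |S-\hat S(M)|\le\eta\}$. The region $-U$ is treated by flipping all opinions.

**Proposition 4.1 (Reduction).** A.a.s. there are a bounded function $\hat D\ge0$ of the configuration, martingale differences $\zeta_t$, and variables $N_t\ge0$ with the following properties. For a time interval $I$, put $\mathcal N_I=\max_IN_j+\sum_IN_j^2$.

Suppose that $z_j\in U$ and $N_{j+1}\le\eta^2$ for $s\le j<t$. Then $|S_t-\hat S(M_t)|\le\min\{\eta,C\hat D_t+C|\beta(M_t)|\}$, and
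$$\hat D_t\le0.99^{t-s}\hat D_s+C\sum_{s<j\le t}0.99^{t-j}N_j,\tag{4.1}$$
$$M_t-M_s=\sum_{s\le j<t}\big(\vartheta_j\beta(M_j)+\zeta_{j+1}\big)+O\Big(\hat D_s+\max_{s\le j<t}|\beta(M_j)|+\mathcal N_{(s,t]}\Big),\tag{4.2}$$
where $\vartheta_j=1+O(|M_j|)+o(1)\in[\frac12,2]$. Moreover, the following hold, with probabilities conditional on the past.

- **(N1)** $\log\mathbf Ee^{\lambda\zeta_{t+1}}\le C\lambda^2/n$. If $z_t=z^*+o(1)$ and $\lambda=o(n)$, the left side is $(k_2+o(1))\lambda^2/(2n)$.
- **(N2)** $\mathbf EN_t\le Cn^{-1/2}$. If $|I|=T\le n^{0.6}$ and $\sqrt T\le ny^2\le n$, then
$$\Pr[\mathcal N_I>y]\le Ce^{-cny^2}+n^{-9}\exp\big(-cnd\,y^2\min\{y^2,1/T\}\big).$$
- **(N3)** For $x=o(1)$, some configuration with $z\in U$ satisfies $|M-x|+\hat D\le C(|\beta(x)|+n^{-1/2})$.

When the process leaves the region under consideration, we continue with $N_t=0$ and independent Gaussian $\zeta_t$ of variance $k_2/n$. A configuration is *relaxed* if, up to a flip, $z\in U$ and $\hat D\le C_0n^{-1/2}$, for a large fixed $C_0$.

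**Proposition 4.2 (Outside the critical region).** A.a.s. the following hold. From any configuration with $|M|>\eta$, consensus is reached in $O(\log n)$ rounds with probability $1-o(1)$. From any configuration, the expected time to reach consensus or a relaxed configuration is $O(\log n)$.

**Proposition 4.3 (Consensus time).** Consider a sequence of graphs for which the conclusions of Theorem 3.2 and Propositions 4.1 and 4.2 hold. Suppose that $\ell^{-3}\mathcal P(\ell y)$ converges to a cubic $\hat{\mathcal P}(y)$.

- **(a)** If $\Lambda\to\Lambda_0<\infty$, then $\mu T_{\max}\to\sup_y\mathbf E_y\tau$, where $\tau$ is the explosion time of $dy=\hat{\mathcal P}(y)dt+\sqrt{k_2/\Lambda_0}\,dW$.
- **(b)** If $\Lambda\to\infty$ and $\hat{\mathcal P}$ has a single real zero $y^\circ$, which is simple, then $\mu T_{\max}\sim\log\Lambda/(2\hat{\mathcal P}'(y^\circ))$.
- **(c)** If $\Lambda\to\infty$ and $\hat{\mathcal P}$ has three distinct real zeros, then $\log(T_{\max}/\sqrt n)\sim2\Lambda\hat{\mathcal H}/k_2$. Here $\hat{\mathcal H}$ is defined from $\hat{\mathcal P}$ as $\mathcal H$ is from $\mathcal P$.

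## 5 Derivation of Theorems 1.2 and 1.3

The variable $n\sqrt p\,h_G$ is tight, and it converges in law to $\nu\mathsf Z$ if $p\to0$. Hence $h_G/\ell^3$ is tight. It suffices to argue along subsequences. By Skorokhod's representation, we may assume that the hypotheses of Proposition 4.3 hold almost surely.

If $\epsilon/w\to\pm\infty$, then $\Lambda\to\infty$ and $\hat{\mathcal P}(y)=\pm k_1y+k_3y^3$. Part (b), and part (c) with $\hat{\mathcal H}=k_1^2/(4k_3)$, give Theorem 1.2.

Let $\epsilon=O(w)$. If $p=\Omega(n^{-1/2})$, then $\Lambda$ is bounded and part (a) applies. The quantity $\sup_y\mathbf E_y\tau$ is finite and continuous in the coefficients, by the scale-function formula. This gives Theorem 1.3(1).

If $p=o(n^{-1/2})$, then $\Lambda\to\infty$ and $h_G/w^{3/2}$ converges in law to $\nu\mathsf Z$. So $\hat{\mathcal P}$ almost surely has simple zeros, and (b) or (c) applies. The cubic $\mathcal P$ has three zeros exactly when $27k_3h_G^2<4(-k_1\epsilon)^3$. This gives Theorem 1.3(2).

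Corollary 1.4 follows because $1/(np)\gg w$ exactly when $p=o(n^{-1/2})$. ∎

## 6 Proof of the smoothing theorem (Theorem 3.1)

Let $I,I'$ be sets of size $O(n)$. A map $F_z:\{\pm1\}^I\to[-1+c_0,1-c_0]^{I'}$ is *local* if there is a nonnegative matrix $B$, with bounded row and column sums, such that
$$|\partial_z^j\partial_{v_1}\cdots\partial_{v_k}F_z(\sigma)_a|\le C\prod_iB_{av_i}\qquad(j+k\le20).$$
The pinned map is local, with $B_{av}=|Q_{av}|+\mathbf 1_{a=v}$. Indeed, mixed differences are averages of the partial derivatives of its defining formula.

**Lemma 6.1.** If $F$ is local and $l\le19$, then $\|\psi\circ F\|_{(l)}\le C\|\psi\|_{(l)}$.

*Proof.* **Random shifts.** Let $\mathsf E_\Delta\psi(y)=\psi(y+\Delta)-\psi(y)$. These operators commute. Let $\xi$ be uniform on $\{\pm c_1\}^{I'}$, where $c_1=2^{-20}c_0$, and put
$$L_\Delta=\prod_a(1+\Delta_a\xi_a/c_1^2),\qquad\bar L_\Delta=\int_0^1L_{t\Delta}\,dt .$$
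Checking monomials gives $\psi(y+\Delta)=\mathbf E[L_\Delta\psi(y+\xi)]$ for multilinear $\psi$. Hence
$$\mathsf E_\Delta\psi(y)=\mathbf E[(L_\Delta-1)\psi(y+\xi)]=\mathbf E[\bar L_\Delta\nabla_\Delta\psi(y+\xi)].\tag{6.1}$$
If $|\Delta|_1=O(1)$, then $|L_\Delta-1|\le C|\Delta|_1$.

**Expansion over covers.** By multilinearity, it suffices to bound derivatives at a corner $\sigma$. Put $y=F_z(\sigma)$. For $v_1,\dots,v_k\in I$ and $\emptyset\ne R\subseteq[k]$, let
$$\Delta_R=\prod_{i\in R}(-2\sigma_{v_i}\partial_{v_i})F_z(\sigma).$$
If the $v_i$ are distinct, flipping those with $i\in R$ moves $y$ to $y+\sum_{\emptyset\ne R'\subseteq R}\Delta_{R'}$. Inclusion–exclusion gives
$$\nabla_{h_1}\cdots\nabla_{h_k}(\psi\circ F)(\sigma)=\sum_{v_1,\dots,v_k}\prod_i\frac{-\sigma_{v_i}h_i(v_i)}2\prod_{i<i'}(1-\mathbf 1_{v_i=v_{i'}})\sum_{\mathcal C}\prod_{R\in\mathcal C}\mathsf E_{\Delta_R}\psi(y),$$
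where $\mathcal C$ ranges over the families of nonempty sets with union $[k]$.

Expand the product over $i<i'$. In each resulting term, the sets of $\mathcal C$ and the chosen pairs $\{i,i'\}$ form a hypergraph on $[k]$. The sum over the $v_i$ factors over its components.

In each component choose one set $R_0\in\mathcal C$. Apply the second form of (6.1) to $R_0$ and the first form to the other sets, with independent shifts. The term becomes
$$\mathbf E\,\nabla_{\tilde h_1}\cdots\nabla_{\tilde h_{k'}}\psi(y+\xi'),\qquad\|\xi'\|_\infty\le c_0,\tag{6.2}$$
with one random direction $\tilde h$ per component. The law of $\xi'$ does not depend on $z$.

**The new directions.** Call a nonnegative kernel *summable* if, whenever one argument is fixed, its sum over the others is $O(1)$. The kernels $\sum_a\prod_{i\in R}B_{av_i}$, $\prod_{i\in R_0}B_{av_i}$ and $\mathbf 1_{v_i=v_{i'}}$ are summable. So is a product of summable kernels along a connected hypergraph: order the factors so that each meets an earlier one, and sum starting from the last.

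Consequently the direction of a component $\Gamma$, and each of its $z$-derivatives, is bounded at $a$ by
$$\sum_{(v_i)_{i\in\Gamma}}\mathcal K\big(a,(v_i)\big)\prod_{i\in\Gamma}|h_i(v_i)|$$
with $\mathcal K$ summable. By Jensen's and Hölder's inequalities, its $\|\cdot\|_s$ norm is $O(1)$ for $s=20/\sum_{i\in\Gamma}l_i$. Thus its weight is the total weight of $\Gamma$.

**Derivatives in $z$.** A derivative of (6.2) falls on $\psi$, on a direction, or on $y$. In the last case it creates the bounded direction $\partial_zF$, to which we give weight one. Every term is therefore at most $C[\psi]_{j',\mathbf l'}$, with $j'+\sum l_i'\le j+\sum l_i$. ∎

*Proof of Theorem 3.1.* Let $k\ge1$. In the expansion above, every term has at least one direction. Every term also has $(j',k')<(j,k)$ lexicographically, with the single exception of
$$\mathsf A_{h_1}\cdots\mathsf A_{h_k}(\partial_z^j\psi)(y),\qquad\mathsf A_h=-\tfrac12\sum_v\sigma_vh_v\mathsf E_{\Delta_v},$$
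where $\Delta_v$ is the change in $F_z$ when $v$ flips.

Write $\Delta_v=-2\sigma_vg(\hat x_v)\mathbf 1_v+\Gamma_v$. By Taylor's theorem,
$$\Gamma_v(a)=-2\sigma_vJ_aQ_{av}+O(|Q_{av}|/d+\mathbf 1_{a=v}/n),$$
where $J_a$ is bounded and does not depend on $v$. By multilinearity and (6.1), $\mathsf A_h\psi(y)=\mathbf E\nabla_{\tilde h}\psi(y+\xi)$ with
$$\tilde h=\sum_vh_v\big(g(\hat x_v)L_{\Gamma_v}\mathbf 1_v-\tfrac12\sigma_v\bar L_{\Gamma_v}\Gamma_v\big).$$

Since $|\Gamma_v|^2=O(1/d)$, the bounded variables $L_{\Gamma_v}$ and $\bar L_{\Gamma_v}$ have mean $1$ and variance $O(1/d)$. Also $\|Q\|_1+\|Q\|_\infty\le C$. By the Riesz–Thorin theorem, $\|Q\|_s\to0$ as $\|Q\|_2\to0$, for each $1<s<\infty$. Hence
$$\mathbf E\|\tilde h-g(\hat x)h\|_s\le\varepsilon\|h\|_s,\qquad\text{where }\varepsilon\to0\text{ as }\|Q\|_2+1/d\to0.\tag{6.3}$$

As $0\le g\le\frac12$, the exceptional term is at most $0.55[\psi]_{j,\mathbf l}$. The seminorms with $k\ge1$ thus obey a finite triangular system of inequalities with diagonal $0.55$. This proves the first bound.

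For $j=0$ and $k=1$ there are no other terms, which gives the bound on $\operatorname{Lip}K\psi$. Taking $\psi=m_i$ in (6.3), and using $\|g(\hat x)-g(x)\|_2\le C\|Q\|_2$, gives the last assertion.

Finally, $\partial_z^jK\psi=K\partial_z^j\psi+O(|\psi|_{(j)})$. Summing over time gives the second bound. The oscillation of $\partial_z^jK^t\psi$ over the cube is at most $C|K^t\psi|_{(j+1)}$. Therefore $\partial_z^j(K^{t+1}\psi-K^t\psi)=O(\gamma^t|\psi|_{(j+1)})$, which gives the third bound. ∎

## 7 The effective drift of the stochastic block model (Theorem 3.2)

For $z\in\Omega$, put
$$\bar m_i=\frac{f(x_i)}{1-g_i},\qquad\bar x=\Pi\bar m,\qquad a_i=f'(x_i)+g'(x_i)\bar m_i,\qquad\hat a_i=\frac{a_i}{1-g_i}.$$
Then $\Theta=(1-g(x))(\pi_zm-\bar m)$.

Run the pinned process with the same uniform variables as the process in which $\hat x$ is replaced by $x$. The expected disagreement at $v$ after one round is at most half the present one, plus $C|(Q\sigma)_v|$. In stationarity, this couples $\sigma\sim\pi_z$ with a vector $\tilde\sigma$ of independent signs with means $\bar m$, so that
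$$\mathbf E\|\sigma-\tilde\sigma\|_1\le C\|Q\|_2.\tag{7.1}$$

### 7.1 Influence of an edge

Let $\partial_e\Theta$ be the value of $\Theta$ with the edge $e$ minus its value without it. If $e$ joins $V_i$ to $V_j$, possibly with $i=j$, put
$$\alpha_e=a_i(\bar m_j-\bar x_i)\mathbf 1_i+a_j(\bar m_i-\bar x_j)\mathbf 1_j\in\mathbb R^2 .$$

**Lemma 7.1.** On a typical graph, uniformly in $z$ and over sets $\mathcal M$ of disjoint vertex pairs,
$$\Big\|\sum_{e\in\mathcal M}\partial_e\Theta\Big\|_{C^2}=O(1/d),\qquad\sum_{e\in\mathcal M}\Big|\partial_e\Theta-\frac{\alpha_e}{nd}\Big|^2=o\Big(\frac1{nd^2}\Big).$$

*Proof.* A superscript $e$ refers to the graph with the pair $e=\{v,v'\}$ changed. The change moves $(P\sigma)_v$ by $\pm(\sigma_{v'}-(P\sigma)_v)/(\deg v\pm1)$. So $\Delta^e=F^e-F$ is supported on $e$, and $d\Delta_v^e$ is a function of $z,\sigma_v,\sigma_{v'},(P\sigma)_v,(Q\sigma)_v$ with bounded derivatives.

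Fix $i$, and put $\psi_t=K^tm_i$ and
$$\Psi_t(\sigma,\omega)=\sum_{e\in\mathcal M}\omega_e\big((K^e)^tm_i-\psi_t\big)(\sigma).$$
By (6.1), $\Psi_{t+1}=K\Psi_t+\mathcal A_t+\mathcal B_t$, where
$$\mathcal A_t=\mathbf E\,\Psi_t\big(F+\xi,(\omega_e(L_{\Delta^e}-1))_e\big),\qquad\mathcal B_t=\mathbf E\,\nabla_{\tilde h}\psi_t(F+\xi),\qquad\tilde h=\sum_e\omega_e\bar L_{\Delta^e}\Delta^e .$$

Regard these as functions on $\{\pm1\}^{V\cup\mathcal M}$. After multiplication by $cd$, the vectors $(\omega_e(L_{\Delta^e}-1))_e$ and $\tilde h$ are local maps of $(\sigma,\omega)$, because the pairs are disjoint. Apply Lemma 6.1 to $\Psi_t$ and to $(y,h)\mapsto\nabla_h\psi_t(y)$. Both are linear in their second argument, so
$$\|\mathcal A_t\|_{(10)}\le\frac Cd\|\Psi_t\|_{(10)},\qquad\|\mathcal B_t\|_{(10)}\le\frac Cd|\psi_t|_{(11)}\le\frac{C\gamma^t}d .$$

The powers of $K$ are uniformly bounded on functions linear in $\omega$. To see this, apply Theorem 3.1 with $\omega$ fixed at a point of the cube, or at one of the directions of differentiation.

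Let $t_0=\lceil20\log n\rceil$, which is $o(d)$. Iterating gives $\|\Psi_t\|_{(10)}\le C/d$ for $t\le t_0$, and the terms $\mathcal A_t$ contribute $o(1/d)$ in total. Also, $\Psi_{t_0}$ differs from $\sum_e\omega_e(\pi^e_z-\pi_z)m_i$ by $O(n^{-5})$ in $C^2$. This proves the first bound.

For the second, let $\|\omega\|_2\le1$, so that $\|\tilde h\|_2\le C/d$. Theorem 3.1 and induction give $\operatorname{Lip}(\psi_t-g_i^tm_i)=o(1)t\gamma^t$. Average the recursion under $\pi_z$ and use $\mathbf E\bar L=1$. This yields
$$\sum_e\omega_e(\Theta_i^e-\Theta_i)=\pi_z\Big[m_i\Big(\sum_e\omega_e\Delta^e\Big)\Big]+o(1/d).$$
By (7.1) and $\|Q\|_2=o(1)$, we have $d\,\pi_z\Delta^e_v=\pm a_i(\bar m_j-\bar x_i)+o(1)$ for $v\in V_i$ and $v'\in V_j$, with the error measured in $\|\cdot\|_2$. Taking the supremum over $\omega$ finishes the proof. ∎

Let $\bar\Theta=\mathbf E\Theta$, and let $A$ be the adjacency matrix. Atypical graphs contribute negligibly to the expectations below. All pairs can be partitioned into at most $2n$ sets $\mathcal M$. So the Efron–Stein inequality and Lemma 7.1 give, uniformly in $z$,
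$$\mathbf E\Big|\Theta-\bar\Theta-\frac1{nd}\sum_e\alpha_e(A_e-\mathbf EA_e)\Big|^2=o\Big(\frac1{nd}\Big).\tag{7.2}$$

The cross pairs can be partitioned into $n$ perfect matchings, and $\partial_r\bar\Theta=p\sum_{e\text{ cross}}\mathbf E\,\partial_e\Theta$. So $\partial_r\bar\Theta$ is bounded in $C^2$. By Lemma 7.1 and (T3),
$$\partial_r\bar\Theta_i=\frac{a_i(\bar m_{3-i}-\bar x_i)}{1+r^*}+o(1)\quad\text{in }C^1.\tag{7.3}$$

### 7.2 The correction of order $1/d$

**Lemma 7.2.** Let $r=r^*$ and $\varsigma_i=1-\bar m_i^2$. Then $\bar\Theta=\Theta^{(1)}/d+o(1/d+n^{-1/2})$ in $C^1$, where
$$\begin{aligned}\Theta_i^{(1)}={}&a_i\sum_j\Pi_{ij}\hat a_j(\bar m_i-\bar x_j)\\&+g'(x_i)\sum_j\Pi_{ij}\Big[\hat a_i(\bar m_j-\bar x_i)^2+\frac{a_ig_j\varsigma_j+a_jg_i\varsigma_i}{1-g_ig_j}\Big]\\&+\tfrac12\big(f''(x_i)+g''(x_i)\bar m_i\big)(1-\bar x_i^2).\end{aligned}$$

*Proof.* By (T3) and the bound in $C^{10}$, it suffices to prove the formula pointwise with error $O(d^{-9/8}+1/n)$. We write $\approx$ for equality up to this error. Norms now include the expectation over the graph and the coupling (7.1). The symbol $\langle\cdot\rangle_i$ denotes this expectation averaged over $V_i$.

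Put $X=\sigma-\bar m$ and $Y=Q\sigma$, and define $\tilde X,\tilde Y$ likewise from $\tilde\sigma$. The conditional mean of the next value of $X$ is $g(x)X+Z$, where
$$Z=(a+g'(x)X)Y+\tfrac12(f''(x)+g''(x)\sigma)Y^2+O(|Y|^3).$$
By stationarity, $\bar\Theta_i\approx\langle Z\rangle_i$ and $\pi_zX=\pi_zZ/(1-g(x))$.

**Moments of the graph.** Let $\hat Q=(A-\mathbf EA)/d$. Its entries are independent up to symmetry, with variances $\Pi_{ij}(1+O(p))/(nd)$. For bounded $y$ independent of the graph,
$$(Qy)_v=\frac d{\deg v}\Big(\sum_{v'}\hat Q_{vv'}\big(y_{v'}-(\Pi m(y))_v\big)+O(1/n)\Big).$$
In every fixed moment, $d/\deg v=1-(\hat Q\mathbf 1)_v+O(1/d)$. Together with $\|\hat Q\|_2=O(d^{-1/2})$, this also gives $\|Q^{\top}\mathbf 1_{V_i}-\hat Q\mathbf 1_{V_i}\|_2=O(1/d)$.

It follows that $\|\tilde Y\|_4=O(d^{-1/2})$. Computing second moments, we find for $v\in V_i$:
$$\langle Q\bar m\rangle_i\approx0,\qquad d\langle\tilde Y^2\rangle_i=1-\bar x_i^2+O(d^{-1/2}+p),$$
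$$\langle(Q\bar m)^2\rangle_i\approx\frac1d\sum_j\Pi_{ij}(\bar m_j-\bar x_i)^2,\qquad\langle Q\hat aQ\bar m\rangle_i\approx\frac1d\sum_j\Pi_{ij}\hat a_j(\bar m_i-\bar x_j),$$
$$\mathbf E\sum_{v'\in V_j}Q_{vv'}^2\approx\mathbf E\sum_{v'\in V_j}Q_{vv'}Q_{v'v}\approx\frac{\Pi_{ij}}d .$$

**Passing to independent signs.** By (7.1), $\|X-\tilde X\|_s=O(d^{-1/(2s)})$, and hence $\|Y-\tilde Y\|_2=O(d^{-3/4})$. Since $Y$ is bounded, $\|Y\|_3^3=O(d^{-3/2})$ and $\|Y^2\|_2=O(d^{-3/4})$. Therefore $\tilde Z=(a+g'(x)\tilde X)\tilde Y$ satisfies
$$\|Z-\tilde Z\|_2=O(d^{-5/8}),\qquad\|\pi_zX-\hat aQ\bar m\|_2=O(d^{-5/8}).$$

These estimates give $\langle Y\rangle_i\approx\langle Q\hat aQ\bar m\rangle_i$, which yields the first line of $\Theta^{(1)}$. They also let us replace $(\sigma,Y)$ by $(\tilde\sigma,\tilde Y)$ in the quadratic term of $Z$, which yields the third line.

For the second line, we have $\langle XY\rangle_i\approx\hat a_i\langle(Q\bar m)^2\rangle_i+\sum_j\Gamma_{ij}$, where $\Gamma_{ij}=\langle X\,Q(\mathbf 1_{V_j}X)\rangle_i$. Stationarity and the conditional independence of distinct coordinates give
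$$(1-g_ig_j)\Gamma_{ij}\approx g_j\langle\tilde Z\,Q(\mathbf 1_{V_j}\tilde X)\rangle_i+g_i\langle\tilde X\,Q(\mathbf 1_{V_j}\tilde Z)\rangle_i\approx\frac{\Pi_{ij}}d(a_ig_j\varsigma_j+a_jg_i\varsigma_i).\qquad∎$$

### 7.3 Proof of Theorem 3.2

Define $\bar S$ and $\bar\beta$ from $\bar\Theta$ as $\hat S$ and $\beta$ were defined from $\Theta$. Exchanging the communities and flipping all opinions gives $\bar\Theta_2(M,S)=-\bar\Theta_1(-M,S)$. So $\bar\beta$ is odd. By Section 2, both $\bar\beta'''$ and, on typical graphs, $\beta'''$ equal $6k_3+o(1)$ on $[-\eta,\eta]$.

**The linear coefficient.** Let $\lambda(r)=\bar\beta'(0)$. By implicit differentiation, a perturbation $\Xi$ of $H$ with this symmetry changes the slope, to first order, by
$$\mathcal L\Xi=\partial_M\Xi_1+\frac{\partial_S\partial_MH_M}{1-\partial_SH_S}\,\Xi_1\quad\text{at }z^*.$$
The fraction is $-3\sqrt3$ for the Best-of-three and $-S^*/u^4$ for the Best-of-two.

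On the line $z=z^*+(M,M)$ we have $\bar m=z+O(M^2)$. On this line, the main term of (7.3) agrees to first order in $M$ with the $r$-derivative of the induced dynamical system. Hence $\lambda'(r)=k_1+o(1)$.

We evaluate the three lines of $\Theta_1^{(1)}$ on the same line, up to $O(M^2)$. For the Best-of-three they are
$$\frac7{12\sqrt3}-\frac7{12}M,\qquad0,\qquad-\frac1{\sqrt3},$$
so $\mathcal L\Theta^{(1)}=2/3$.

For the Best-of-two, put $y=S^*M$ and use $u^2=1-u$. Then
$$a_1=u-y/u,\qquad g_1=u^2-uy,\qquad\varsigma_1=u^2-2y,\qquad\hat a_1=1-(1+u^{-2})y,$$
and index $2$ is obtained by changing the sign of $y$. The three lines are $S^*$ times
$$u^2-y,\qquad-u^3\Big(2-\frac1{\sqrt5}\Big)+\Big(\frac75-\frac1{\sqrt5}\Big)y,\qquad-u^2,$$
so $\mathcal L\Theta^{(1)}=(13+\sqrt5)/10$.

In both cases $\mathcal L\Theta^{(1)}=\kappa k_1(1+r^*)$. Lemma 7.2 now gives $\lambda(r^*)=k_1\kappa/(np)+o(1/d+n^{-1/2})$. Let $r_c$ be the zero of $\lambda$ nearest to $r^*$. It has the required form, and $\lambda(r)=(k_1+o(1))\epsilon$.

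**The constant term.** At $z^*$, the $M$-component of $\alpha_e$ vanishes on cross pairs. Inside $V_1$ and $V_2$ it equals $\pm a_1(1-u)S^*=\pm\nu(1+r^*)$.

Apply (7.2) at the points $(x,\bar S(x))$ with $x\in\{0,\pm\ell\}$. The fluctuation of $b$ there has order $(nd)^{-1/2}=O(\ell^3)$, and its $M$-component is $h_G+o(\ell^3)$ in probability. The fluctuation of $b_S$ moves the curve by $O(\ell^3)$ in probability. This changes $b_M$ by only $o(\ell^3)$, since $\partial_Sb_M=o(1)$ near these points.

Thus $\beta-\mathcal P$ is $o(\ell^3)$ in probability at $0$ and $\pm\ell$, and its third derivative is uniformly $o(1)$. Lagrange interpolation at these three points gives both estimates of the theorem. ∎

### 7.4 A uniform bound on the stationary mean

**Lemma 7.3.** A.a.s., $\|Q_r\,\pi_z\sigma\|_\infty\le0.005$ for every $z\in\Omega$.

*Proof.* For two pinned processes we have $\pi'\psi-\pi\psi=\sum_{t\ge0}\pi'(K'-K)K^t\psi$. Hence
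$$|\pi'\psi-\pi\psi|\le C\operatorname{Lip}\psi\cdot\max_\sigma\|F'(\sigma)-F(\sigma)\|_2.\tag{7.4}$$

Fix $v$ and $z$. Take $\psi=(Q_r\sigma)_v$, for which $\operatorname{Lip}\psi\le C\sqrt{n/d}$. Let primes refer to the graph in which all pairs at $v$ are resampled. If both graphs are good, then $\|F'-F\|_2\le Cn^{-1/2}$, so $|\pi'\psi-\pi\psi|\le Cd^{-1/2}$.

The vector $\pi'\sigma$ is independent of the original edges at $v$. Bernstein's inequality therefore gives $|\pi'\psi|\le0.004$, except with probability $e^{-cd}$. Take a union bound over $v$ and over a $1/n$-net of $\Omega$. The bound extends to all $z$ by (7.4). ∎

## 8 Proof of the reduction (Proposition 4.1)

We work on a typical graph that satisfies Lemma 7.3. A superscript $+$ denotes the value after one round of the original process. Put $z=m(\sigma)$, $y=\mathbf E\sigma^+$ and $\Delta z=z^+-z$. We assume $z,z^+\in\Omega$ wherever functions of them appear.

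### 8.1 Distance from pinned equilibrium

Define the corrector
$$\chi_z=\sum_{t\ge0}(K_z^t\theta_z-\Theta(z)),\qquad\text{so that}\qquad\chi_z-K_z\chi_z=\theta_z-\Theta(z),\quad\pi_z\chi_z=0 .$$
Let $\delta^2=\operatorname{Lip}\theta+1/n=o(1)$. By Theorem 3.1, $\|\chi\|_{(18)}\le C$ and $\operatorname{Lip}\chi\le C\delta^2$. By (T3), the functions $\chi$, $\partial_z\chi$ and $J(z)=\pi_z\partial_z\chi_z$ are uniformly $o(1)$. Also, $J$ is bounded in $C^2$.

Put $\phi=(\theta/\delta,\chi,\partial_z\chi)$, and let
$$\phi_j(z,\cdot)=K_z^j\phi_z-\pi_z\phi_z,\qquad Y_j(z,\cdot)=Q_r(K_z^j\sigma-\pi_z\sigma).$$
Theorem 3.1 gives the following bounds.

- $\operatorname{Lip}\phi_j+|\partial_z\phi_j|\le C\gamma^j$. For the component $\theta/\delta$, interpolate between $|K^j\theta-\Theta|\le C\gamma^j\delta^2$ and the bound $C\gamma^j$ in $C^2$.
- $Y_j(z,\cdot)$ is $Cd^{-1/2}\gamma^j$-Lipschitz for $\|\cdot\|_2$, and $\|\partial_zY_j\|_4\le C\gamma^j$. To see this, test against vectors in the dual norms.

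Let $\operatorname{ex}(h;\rho)=\|(|h|-\rho)_+\|_2$, taken coordinatewise. It is jointly subadditive in $(h,\rho)$, and it is at most $\|h\|_4^2/\rho$. With $z=m(\sigma)$, define
$$D_1=\sum_{j\ge0}0.9^{-j}|\phi_j(z,\sigma)|,\qquad D_2=\sum_{j\ge0}0.9^{-j}\operatorname{ex}\big(Y_j(z,\sigma);0.03\cdot0.9^j\big),\qquad D=D_1+\sqrt{D_2}.$$
The preceding bounds show that $D=o(1)$ for all configurations. By Lemma 7.3, the cutoff costs
$$\|y-F_z(\sigma)\|_2\le C\operatorname{ex}(Q\sigma;0.04)\le CD_2.\tag{8.1}$$

Define the noise $N=N'+N''$ by
$$N'=C|z^+-m(y)|+\sum_j0.9^{-j}|\phi_j(z,\sigma^+)-\phi_j(z,y)|,$$
$$(N'')^2=\sum_j0.9^{-j}\operatorname{ex}\big(Y_j(z,\sigma^+)-Y_j(z,y);\,0.001\cdot0.9^j\big).$$

In $\phi_j$ and $Y_j$, change the argument successively from $(z^+,\sigma^+)$ to $(z,\sigma^+)$, to $(z,y)$, and to $(z,F_z(\sigma))$. At the last point their values are $\phi_{j+1}(z,\sigma)$ and $Y_{j+1}(z,\sigma)$. Using (8.1), we obtain
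$$D_1^+\le0.9D_1+CD_2+C|\Delta z|+N',\qquad D_2^+\le(0.9+o(1))D_2+C|\Delta z|^2+(N'')^2 .$$

Moreover, $K_zm(\sigma)=z+b(z)+\theta_z(\sigma)-\Theta(z)$, and the last difference is at most $\delta D_1$ in size. Therefore
$$|\mathbf E\Delta z-b(z)|\le o(1)D,\qquad|\Delta z-b(z)|\le o(1)D+N,\qquad D^+\le0.96D+C|\Delta z|+N.\tag{8.2}$$

### 8.2 The noise

By (T2), $\Pr[N'>t]\le Ce^{-cnt^2}$.

Let $X=Y_j(z,\sigma^+)-Y_j(z,y)$. By (T2), $\mathbf Ee^{\sum h_vX_v}\le e^{s^2|h|^2/2}$ with $s^2=C\gamma^{2j}/d$. Integrating over Gaussian $h$ gives $\mathbf E\exp(\sum_{v\in R}X_v^2/4s^2)\le2^{|R|/2}$ for every $R\subseteq V$. Summing over the possible sets $R=\{v:|X_v|>\rho\}$ yields
$$\mathbf E\big[e^{n\operatorname{ex}(X;\rho)^2/4s^2};\ \operatorname{ex}(X;\rho)>0\big]\le\big(1+\sqrt2e^{-\rho^2/4s^2}\big)^{2n}-1 .$$

For $\rho=0.001\cdot0.9^j$ we have $\rho^2/s^2\ge cd\,(1.5)^{2j}$, and $d=\omega(\log n)$. A union bound over $j$, with thresholds proportional to $0.8^jt^2$, now gives
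$$\Pr[N''>t]\le n^{-10}e^{-cnd\,t^4}\qquad(t\ge0).$$

These tails give $\mathbf EN\le Cn^{-1/2}$. Over $T$ rounds, the probability that $N'$ contributes more than $t/2$ to $\mathcal N$ is at most $CTe^{-cnt^2}+C^Te^{-cnt}$. If $N''$ contributes more than $t/2$, then $\sum(N'')^4\ge ct^2\min\{t^2,1/T\}$ by the Cauchy–Schwarz inequality. The exponential Markov inequality completes the proof of (N2).

### 8.3 Elimination of the fast variables

Let $\chi_t=\chi_{z_t}(\sigma_t)$, so $|\chi_t|\le D_t$. Let $\zeta^\circ$ be $(m+\chi_z)(\sigma^+)$ minus its conditional mean. The equation for $\chi$ and (8.1) give
$$z^++\chi_z(\sigma^+)=z+b(z)+\chi_z(\sigma)+\zeta^\circ+O(D^2).$$
We also have $\partial_z\chi_{z^+}(\sigma^+)=J(z^+)+O(D^+)$. Taylor expansion in the parameter of $\chi$, together with (8.2), therefore gives
$$(\mathrm{Id}-J(z))\Delta z+\Delta\chi=b(z)+\zeta^\circ+O(D^2+|\Delta z|^2+N^2).\tag{8.3}$$

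Now let $z\in U$ and $N\le\eta^2$, and put $\tilde S=S-\hat S(M)$. The constants below hold on a fixed neighborhood of $z^*$, and $\eta$ is chosen last. Near $U$ we have
$$0\le1+\partial_Sb_S\le0.8,\qquad|\hat S'|\le C\eta,\qquad|\beta'|\le C\eta^2 .$$
So (8.2) implies
$$|\Delta z|\le C(|\tilde S|+|\beta(M)|)+o(1)D+N,\qquad|\tilde S^+|\le0.8|\tilde S|+C\eta|\Delta z|+o(1)D+N .$$

In particular $|\tilde S^+|\le\eta$. For a small constant $c_2$, the quantity $\tilde D=|\tilde S|+c_2D$ satisfies
$$\tilde D^+\le0.97\tilde D+C_1|\beta(M)|+CN.\tag{8.4}$$
Put $\hat D=(\tilde D-200C_1|\beta(M)|)_+$. Since $|\beta(M^+)-\beta(M)|\le C\eta^2|\Delta z|$, we get $\hat D^+\le0.99\hat D+CN$. This proves (4.1).

In the coordinates $(M,S)$, let $\mathbf n(M)=(1,-\partial_Sb_M/\partial_Sb_S)$, evaluated at $(M,\hat S(M))$. Then $\mathbf n\cdot b(z)=\beta(M)+O(\tilde S^2)$. Also
$$\Delta z=(1,\hat S')\Delta M+(0,1)\Delta\tilde S+O(|\Delta z|^2).$$
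Multiply (8.3) by $\mathbf n$, and evaluate $J$ on the curve. We obtain
$$A_1\Delta M+A_2\Delta\tilde S+\mathbf n\cdot\Delta\chi=\beta(M)+\mathbf n\cdot\zeta^\circ+O(\tilde D^2+\beta(M)^2+N^2),$$
where $A_1,A_2$ are Lipschitz functions of $M$ and $A_1=1+O(M^2)+o(1)$.

Let $\zeta=\mathbf n\cdot\zeta^\circ/A_1$. Then the variable $M+(A_2\tilde S+\mathbf n\cdot\chi)/A_1$, which is $M+O(\tilde D)$, has increment
$$\beta(M)/A_1+\zeta+O(\tilde D^2+\beta(M)^2+N^2).$$
Sum this over time. By (8.4), $\sum\tilde D_j^2\le C(\tilde D_s+\sum\beta(M_j)^2+\sum N_j^2)$, and $\tilde D_t$ is within the error term of (4.2). Absorbing the terms $\beta(M_j)^2$ into $\vartheta_j$ proves (4.2).

**Proof of (N1).** The first part is (T2). If $z=z^*+o(1)$, then $\zeta$ is the centered value of $M^+$ plus a centered function of $\sigma^+$ with $\operatorname{Lip}=o(1)$. The variable $M^+$ is an average of $2n$ independent signs, and
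$$n\operatorname{Var}M^+=\frac1{4n}\sum_v(1-y_v^2)=\tfrac12\big(1-(S^*)^2\big)(1-g_1^2)+o(1)=k_2+o(1).$$
Expand its logarithmic moment generating function to second order. The remaining part of $\zeta$ is removed by (T2) and Hölder's inequality.

**Proof of (N3).** Sample $\sigma$ from $\pi_z$, with $z$ the point $(x,\hat S(x))$. The bound (T2) also holds under $\pi_z$, by summing martingale differences and using $\operatorname{Lip}K^t\psi\le\gamma^t\operatorname{Lip}\psi$. So with positive probability the following all hold:

- $|m(\sigma)-\pi_zm|\le Cn^{-1/2}$;
- $\sum_j0.9^{-j}|\phi_j(z,\sigma)|\le Cn^{-1/2}$;
- $\|Y_j(z,\sigma)\|_\infty\le0.01\cdot0.9^j$ for all $j$.

Here $\pi_zm-z=b(z)/(1-g)=O(|\beta(x)|)$. Changing the parameter from $z$ to $m(\sigma)$, as in Section 8.1, gives (N3). ∎

## 9 Proofs of the consensus-time results

### 9.1 Outside the critical region (Proposition 4.2)

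**The deterministic orbits.** By [16, Propositions 4.3 and 10.2 of the arXiv version], every orbit of $H$ converges to a fixed point. The formulas of Section 2 show that $M\ne0$ and $z\ne0$ are each preserved. Near $0$, both coordinates grow in absolute value, so no nonzero orbit converges to $0$.

Near $z^*$, let $\tilde S$ be the displacement in $S$ from the curve $H_S=S$. One step of $H$ multiplies $M$ by $1+k_3M^2+O(|\tilde S|)$, and replaces $|\tilde S|$ by at most $0.9|\tilde S|+O(M^4)$. So $\log|M|-C|\tilde S|$ is nondecreasing there for large $C$. Hence every orbit with $M\ne0$ converges to a consensus point.

Since $\|Q\|_2=o(1)$, we have $z^+=H(z)+o(1)$ with probability $1-o(1)$ from every configuration. By compactness, two statements hold with probability $1-o(1)$ and within a bounded number of rounds. From $|M|>\eta$, the process enters any given neighborhood of the consensus points. From outside a fixed neighborhood $U_0$ of $0$, it enters $U$, $-U$ or $\{|M|>\eta\}$.

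**Towards consensus.** If $R$ is the minority set, then
$$\mathbf E|R^+|\le C\sum_v\big((P\mathbf 1_R)_v^2+\mathbf 1_R(v)(P\mathbf 1_R)_v\big)\le C|R|\big(|R|/n+\|Q\|_2\big).$$
This is at most $|R|/2$ while $|R|\le cn$. Optional stopping and Markov's inequality prove the first assertion.

By (4.1) and (N2), a process started in $U$ becomes relaxed or reaches $|M|>\eta$ within $O(\log n)$ rounds, with probability at least $1/2$. It remains to leave $U_0$ within $O(\log n)$ rounds with probability bounded below. The second assertion then follows by repeating the attempt.

**Escape from the origin.** If $U_0$ is small, $b$ has a zero $z^\circ$ in it. Throughout $U_0$, with $X=|z-z^\circ|$, we have $|z-z^\circ+b(z)|\ge1.1X$ and $|b(z)|\le X$. For a small constant $\delta$, put $\Psi=X-\delta D$. By (8.2),
$$\Psi^+\ge1.05X-0.98\delta D-CN\ge\max\{0.98\Psi,\,1.05\Psi\}-CN.\tag{9.1}$$
So after $O(\log n)$ rounds, with probability at least $1/2$, the process has left $U_0$ or satisfies $\Psi\ge-C_1/\sqrt n$.

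In the latter case, (8.2) gives
$$|\mathbf Ez^+-z^\circ|\ge X-C_1/\sqrt n,\qquad\Psi^+\ge X^+-0.98X-C_1/\sqrt n-C\delta N .$$
The variance of $z^+$ is at least $c/n$ in every direction. By the central limit theorem, for fixed $K\ge1$ we have $X^+\ge|\mathbf Ez^+-z^\circ|+K/\sqrt n$ with probability at least $e^{-CK^2}$.

For a large $C_2$ independent of $K$ and $\delta$, the event $N>C_2K/\sqrt n$ has at most half this probability. Choose $\delta$ small and then $K$ large. Then $\Psi^+\ge K/(2\sqrt n)$ with probability bounded below.

From there, with probability at least $1/2$, we have $C\sum_j1.05^{-j}N_j\le K/(4\sqrt n)$. On this event (9.1) makes $\Psi$ grow geometrically, so the process leaves $U_0$ in $O(\log n)$ rounds. ∎

### 9.2 Growth away from the critical point

For a time interval $I$ of length $T$, let $\mathcal E_I$ be $\mathcal N_I$ plus the largest absolute sum of the $\zeta_j$ over a subinterval. By (N1), (N2) and the maximal inequality,
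$$\Pr[\mathcal E_I>y]\le Ce^{-cny^2/T}+n^{-9}\qquad(T\le n^{0.6},\ \sqrt{T/n}\le y\le1).\tag{9.2}$$

We consider two choices of $(x_0,y_0)$. In the first, $x_0=0$ and $y_0=K\ell$ with $K$ large. The second is for case (b): $x_0$ is the zero of $\beta$, and $y_0>0$ is arbitrary. For both choices, Theorem 3.2 gives, for all $y\ge y_0$ and $|x|\le\eta$,
$$|\beta(x)|\le C(\mu+y^2)y\quad\text{if }|x-x_0|\le2y,\qquad\frac{\beta(x)}{x-x_0}\ge c(\mu+y^2)\quad\text{if }\frac y2\le|x-x_0|\le2y .$$

**Lemma 9.1.** Fix a small $\delta>0$. Start in $U$ with $|M-x_0|\ge y_0$ and $\hat D\le\delta y_0$. Except with probability $Ce^{-c\delta^2n\mu y_0^2}+o(1)$, the process reaches $|M|>\eta$ within $\sum_{y=2^jy_0}T_y$ rounds, where $T_y=C/(\mu+y^2)$. For the second choice and $y\le\delta\ell$, one may take $T_y=(\log2+C\delta)/\beta'(x_0)$.

*Proof.* Stage $y$ starts with $|M-x_0|\ge y$ and ends when $|M-x_0|\ge2y$ or $|M|>\eta$. We require $\mathcal E\le\delta y$ on the $T_y$ rounds following its start. By (9.2), the failure probabilities sum to the stated bound.

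By (4.1), $\hat D\le C\delta y$ throughout the stage. Say that $M-x_0$ is positive at the start. Counting time from there, (4.2) gives
$$M_t-x_0\ge y-C\delta y-C(\mu+y^2)y+\sum_{j<t}\vartheta_j\beta(M_j).$$
The two error terms total at most $y/4$. By induction, $M_t-x_0\ge3y/4$ and each summand is at least $c(\mu+y^2)y$. So the stage ends within $T_y$ rounds.

For the second choice and $y\le\delta\ell$, the errors are $O(\delta y)$ and each summand is at least $(1-C\delta)\beta'(x_0)(M_j-x_0)$. The discrete Gronwall inequality gives the sharper value of $T_y$. ∎

### 9.3 Proof of Proposition 4.3

Let $y_t=M_{\lfloor t/\mu\rfloor}/\ell$ and $\varphi_t=\ell^{-1}\sum_{j\le t/\mu}\zeta_j$. As long as $t$ and $y_t$ are bounded, (4.2) reads
$$y_t=y_{t=0}+\int_0^t\hat{\mathcal P}(y_s)\,ds+\varphi_t+O\big((\hat D_0+\mathcal N)/\ell\big)+o(1).\tag{9.3}$$
By (N2), for every fixed $\delta>0$ the event $\mathcal N>\delta\ell$ has probability $e^{-\omega(\Lambda)}$. Outside this event, a process started with $\hat D_0=O(\ell)$ stays within $o(1)$ of $z^*$, so the second part of (N1) applies.

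**Case (a).** Start from a relaxed configuration with $M_0/\ell\to y$. By (N1) and (T4), $\varphi$ converges weakly to $\sqrt{k_2/\Lambda_0}\,W$. By (9.3) and Gronwall's inequality, the process $y_t$ stopped on leaving $[-K,K]$ converges to the stopped diffusion.

By Lemma 9.1 and Proposition 4.2, the remaining time to consensus is at most $C/(K^2\mu)+O(\log n)$. This fails with a probability that vanishes as $K\to\infty$. Hence $\mu T_{\rm cons}$ converges in law to $\tau$, with limit $0$ if $|y|=\infty$.

We have $\inf_y\Pr_y[\tau\le1]>0$. Restarting through Proposition 4.2 shows that $\mu T_{\rm cons}$ has uniformly exponential tails, so the means converge too. Proposition 4.2 gives the upper bound for arbitrary initial configurations. By (N3), every finite $y$ is attained, which gives the lower bound.

**Case (b).** Let $x_0$ be the zero of $\beta$. Put $y_*=(n\mu)^{-1/2}=\ell/\sqrt\Lambda$ and $t^*=\log\Lambda/(2\beta'(x_0))$. Then $\beta'(x_0)\sim\mu\hat{\mathcal P}'(y^\circ)$ and $\log n+1/\mu=o(t^*)$.

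For the upper bound, fix $\delta$ and take $y_0=Ky_*$ with $K$ large. Run the process for $\lceil1/\mu\rceil$ rounds from a relaxed configuration. With probability $1-o(1)$ we have $\mathcal N\le y_*$. If, on this event, $|M-x_0|<y_0$ throughout, then (4.2) forces $|\sum\zeta_j|\le CKy_*$.

By (N1), $\sum\zeta_j/y_*$ is asymptotically normal with variance $k_2$. So with probability bounded below, the process reaches $|M-x_0|\ge y_0$ with $\hat D\le Cy_*\le\delta y_0$. By Proposition 4.2, such a state or consensus is therefore reached in expected time $o(t^*)$ from anywhere.

From that state, Lemma 9.1 and Proposition 4.2 give consensus within $(1+C\delta)t^*$ rounds with probability at least $1-\delta$. Thus $T_{\max}$ is finite and $T_{\max}\le(1+C\delta)t^*+\delta T_{\max}$.

For the lower bound, start from the configuration given by (N3) at $x_0$. With probability $1-o(1)$, $\mathcal E\le y_*\log\Lambda$ over the first $t^*$ rounds. Let $R_t=\max_{j\le t}|M_j-x_0|$. As long as $R_{t-1}\le\delta^2\ell$, (4.2) gives
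$$R_t\le Cy_*\log\Lambda+C\mu R_t+(1+C\delta^2)\beta'(x_0)\sum_{j<t}R_j .$$
By Gronwall's inequality, $R_t=o(\ell)$ for all $t\le(1-\delta)t^*$. So consensus is not reached by then.

**Case (c).** By (N1) and (T4), on bounded time intervals $\varphi$ satisfies the large deviation principle with speed $\Lambda$ and cost $\int\dot\varphi^2/(2k_2)$. This holds along every sequence of initial configurations considered below, and hence uniformly over them.

Let $y^\circ$ be the middle zero of $\hat{\mathcal P}$, and put $\mathcal U(y)=-\int_{y^\circ}^y\hat{\mathcal P}$. By (9.3) and Gronwall's inequality, if $\varphi$ is close to a control $\psi$, then $y$ is close to the solution of $\dot y=-\mathcal U'(y)+\dot\psi$.

We have $(\dot y+\mathcal U')^2\ge4\dot y\,\mathcal U'$. So raising $\mathcal U$ by $a$ costs at least $2a/k_2$, with equality along $\dot y=\mathcal U'(y)$.

For the upper bound, fix $\delta$ and a large $K$. From any $y\in[-K,K]$, there is a control of bounded duration and cost at most $2\hat{\mathcal H}/k_2+\delta$ that leaves $[-K-1,K+1]$. It follows the flow, climbs the lower barrier if it has to, and crosses the zeros of $\hat{\mathcal P}$ at small cost.

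Combine this with Lemma 9.1 and Proposition 4.2. From any configuration, consensus is reached within $O(\sqrt n)$ rounds with probability at least $\exp(-\Lambda(2\hat{\mathcal H}/k_2+2\delta))$. This gives the upper bound.

For the lower bound, call a configuration *settled* if $z\in U$, $|M/\ell-y^\circ|\le\delta$ and $\hat D\le\delta'\ell$. Here $\delta$ is small and $\delta'$ is chosen last. Such configurations exist by (N3).

Consider a controlled path from a settled position with cost at most $2(\hat{\mathcal H}-2\delta)/k_2$. It stays in the component of $\{\mathcal U\le\hat{\mathcal H}-\delta\}$ that contains $y^\circ$. It also comes within $\delta/2$ of $y^\circ$ at some time in $[1,K]$, if $K=K(\delta)$ is large. Otherwise $\int\mathcal U'(y)^2$, and with it the cost, would grow linearly in $K$.

By the large deviation upper bound and (4.1), a settled process is therefore settled again after between $1/\mu$ and $K/\mu$ rounds, except with probability $\exp(-\Lambda(2\hat{\mathcal H}/k_2-C\delta))$. The strong Markov property gives
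$$T_{\max}\ge c\mu^{-1}\exp\big(\Lambda(2\hat{\mathcal H}/k_2-C\delta)\big).$$
Since $\mu^{-1}=\sqrt{n/\Lambda}$, this completes the proof. ∎

## 10 Concluding remark

We have described both processes throughout the regime $r\to r^*$, over the whole range of densities considered in [16]. The center $r_c$ is defined exactly in Section 7.3, but we evaluated only its first correction. Below the window, we determined the exponent of the consensus time and not its prefactor. Degrees of order $\log n$ or less are not covered: Lemmas 7.1 and 7.3 and Section 8.2 use $np=\omega(\log n)$.

## References

1. E. Abbe, J. Fan, K. Wang, Y. Zhong. Entrywise eigenvector analysis of random matrices with low expected rank. *Ann. Statist.* 48, 2020.
2. A. Benveniste, M. Métivier, P. Priouret. *Adaptive Algorithms and Stochastic Approximations.* Springer, 1990.
3. S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities.* Oxford University Press, 2013.
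4. F. Collet, P. Dai Pra. The role of disorder in the dynamics of critical fluctuations of mean field models. arXiv:1111.3587.
5. C. Cooper, R. Elsässer, T. Radzik. The power of two choices in distributed voting. ICALP 2014.
6. A. Dembo, O. Zeitouni. *Large Deviations Techniques and Applications.* 2nd ed., Springer, 1998.
7. J. Ding, E. Lubetzky, Y. Peres. The mixing time evolution of Glauber dynamics for the mean-field Ising model. arXiv:0806.1906.
8. B. Doerr, L. A. Goldberg, L. Minder, T. Sauerwald, C. Scheideler. Stabilizing consensus with the power of two choices. SPAA 2011.
9. P. Duarte, M. J. Torres. A discrete Faà di Bruno's formula. arXiv:0811.4343.
10. M. Freidlin, A. Wentzell. *Random Perturbations of Dynamical Systems.* Springer, 1984.
11. H. Hartmann. Discrete Faà di Bruno via Möbius inversion. arXiv:2607.07742.
12. J. Lei, A. Rinaldo. Consistency of spectral clustering in stochastic block models. *Ann. Statist.* 43, 2015.
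13. D. A. Levin, M. J. Luczak, Y. Peres. Glauber dynamics for the mean-field Ising model: cut-off, critical power law, and metastability. arXiv:0712.0790.
14. E. Mossel. Consensus times for monotone aggregation dynamics. arXiv:2609.04468.
15. K.-I. Prodromidis, A. Sly. Distribution of the magnetization of the critical Ising model on sparse random graphs. arXiv:2603.28702.
16. N. Shimizu, T. Shiraga. Phase transitions of Best-of-two and Best-of-three on stochastic block models. DISC 2019; arXiv:1907.12212.
17. N. Shimizu, T. Shiraga. Quasi-majority functional voting on expander graphs. ICALP 2020; arXiv:2002.07411.

## A Tools

**(T1) Spectral bound** [12, Theorem 5.2]. Suppose that the edges are independent with probabilities at most $p$, and $np\ge\log n$. Then $\|A-\mathbf EA\|_2\le C\sqrt{np}$ with probability at least $1-n^{-20}$. Chernoff's bound controls the degrees.

To deduce the bound on $Q_r$, put $\bar d=n(p+q)$ and write
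$$Q_r=\operatorname{diag}(1/\deg)(A-\mathbf EA)+\operatorname{diag}(\bar d/\deg-1)\,\mathbf EA/\bar d+O(1/n).$$
The second term has norm at most $C\|\bar d/\deg-1\|_2\le C\|(A-\mathbf EA)\mathbf 1\|_2/d+O(1/n)$. So $\|Q_r\|_2=O(d^{-1/2})$.

**(T2) Concentration** [3, Theorem 6.7]. Let $\psi$ be a function of independent signs, and suppose that the sum of the squared changes under single flips is always at most $s^2$. Then $\log\mathbf Ee^{\lambda(\psi-\mathbf E\psi)}\le C\lambda^2s^2$ for all $\lambda$. In our notation, one may take $s^2=4(\operatorname{Lip}\psi)^2/n$.

**(T3) Interpolation.** For smooth $\Xi$ on a square and $0\le j\le k$, the Landau–Kolmogorov inequality gives $\|\Xi\|_{C^j}\le C\|\Xi\|_{C^0}^{1-j/k}\|\Xi\|_{C^k}^{j/k}$.

**(T4) Limits of martingale paths.** Under (N1), the maximal inequality bounds the oscillation of $\varphi$ on a time interval of length $t$: it exceeds $\delta$ with probability at most $Ce^{-c\Lambda\delta^2/t}$. The joint logarithmic moment generating functions of the increments of $\varphi$ are asymptotic to those of $\sqrt{k_2/\Lambda}\,W$.

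If $\Lambda$ converges, these facts give tightness and weak convergence to Brownian motion. If $\Lambda\to\infty$, they give exponential tightness and, by the Gärtner–Ellis theorem, the finite-dimensional large deviation principles. Together these yield the large deviation principle in the uniform norm, with speed $\Lambda$ and rate $\int\dot\varphi^2/(2k_2)$; see [6, Sections 2.3, 4.2, 4.6 and 5.1].
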